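\documentclass[leqno]{amsart}

\usepackage{amssymb}
\usepackage{url}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\an}{\mathrm{an}}
\newcommand{\nd}{\nobreakdash-\hspace{0pt}}

\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{Finite orbits and pullback of principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the theorems of Biswas and O'Sullivan on the pullback of
principal bundles along proper surjective morphisms. One argument, based on a trace
form and classical invariant theory, covers both schemes in characteristic $0$ and
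complex analytic spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Biswas and Dumitrescu showed \cite[Lemma~4.2]{BD} that a holomorphic principal bundle
with connected reductive structure group on a compact connected complex manifold is
flat with finite monodromy as soon as a surjection from another such manifold
trivialises it. In the algebraic setting, O'Sullivan \cite[Proposition~15.5]{O19}
limited how far a reductive structure group can shrink on a finite locally free cover.
Biswas and O'Sullivan \cite{BO} extended both results to proper surjections onto a
normal base, and compared the reductions of a bundle with those of its pullback. In
this paper we prove their pullback theorems, with unchanged hypotheses, by a direct
argument.

We state the results first for schemes over an algebraically closed field $k$ of
characteristic $0$. Reductive groups may be disconnected. A principal bundle with
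reductive structure group $G$ is \emph{minimal} if $G$ is the only reductive subgroup
of $G$ to which it reduces. It is \emph{almost minimal} if every reductive subgroup to
which it reduces contains the identity component $G^0$. We say that $X$
\emph{satisfies} (H) if $H^0(X,\sO_X)$ is a henselian local $k$\nd algebra with residue
field $k$.

Let $f:X'\to X$ be a proper surjection onto a locally noetherian normal scheme, or else
any morphism for which $f_*\sO_{X'}$ is locally free of finite positive rank. Let $P$ be
a principal bundle over $X$ under an affine algebraic group $G$. If $f^*P$ reduces to a
reductive subgroup, then so does $P$ (Theorem~\ref{t:redsub} below). If $G$ is reductive
and $X$ satisfies (H), then almost minimality of $P$ is equivalent to that of $f^*P$
(Theorem~\ref{t:almin} below). If $X$ and $X'$ satisfy (H) and connected finite \'etale
covers of $X$ stay connected over $X'$, then for each reductive $G_1\subset G$ pullback
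is bijective on isomorphism classes of principal $G_1$\nd subbundles
(Theorem~\ref{t:pull} below). These are Theorems~3.7, 3.10 and 3.11 of \cite{BO}. Their
analytic forms, Theorems~4.11, 4.13 and 4.14 of \cite{BO}, make up Theorem~\ref{t:an}
below.

The proofs in \cite{BO} rest on a conjugacy theorem for minimal bundles, which extends
one of Bogomolov \cite[Theorem~2.1]{Bo}. For schemes it is taken from the theory of
reductive groupoids in \cite{O19}. For analytic spaces it is derived from the splitting
theorem for tensor categories \cite{AK,O05,O19}, after an analytic Tannakian dictionary
has been set up. Almost minimality is then obtained from the Krull--Schmidt theorem for
the vector bundle $f_*\sO_{X'}$. The proper case is reduced to the locally free one by
passing to a component of $X'$ and removing a subset of codimension two from $X$.

None of these steps is needed here. Let $P$ be minimal and let $Z$ be an affine
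$G$\nd scheme of finite type. When $X$ satisfies (H), an equivariant map $P\to Z$ forces
$Z$ to have a \emph{fixed point} (Proposition~\ref{p:fix}). Our main observation is that
an equivariant map $f^*P\to Z$ forces $Z$ to have a \emph{finite orbit}
(Proposition~\ref{p:orbit}). Indeed, the trace form of $f_*\sO_{X'}$ has rank at most
the generic rank $n$ of this sheaf. The fixed point statement, applied to a scheme of
bilinear forms of rank at most $n$, turns it into an invariant form on $k[Z]$. The
kernel of that form is an ideal which defines a non-empty $G$\nd stable set of at most
$n$ points. Almost minimality follows by taking a coset space for $Z$. The bijection
then comes from the fixed point statement, with $Z$ a group under two-sided translation.

Several ingredients are borrowed. Lemma~\ref{l:retract} is a henselian form of a
consequence of Luna's slice theorem \cite{Lu}, and we prove it in full by Luna's method.
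Reduction of a structure group by passage to a closed orbit is an idea going back to
Bogomolov, and equivariant retractions of the same kind lie behind O'Sullivan's approach
to the splitting theorem. We therefore claim no novelty for Lemma~\ref{l:retract} or
Proposition~\ref{p:fix}. The trace is used to split $\sO_X\to f_*\sO_{X'}$ in
\cite[Theorem~4.1]{BD} and \cite[Lemma~2.7]{BO}; what we add is the use of its rank. The
induction along the unipotent radical in Theorem~\ref{t:redsub} adapts the proof of
\cite[Proposition~4.10]{BO}, and the use of a minimal subbundle of a fibre product in
Theorem~\ref{t:pull} comes from the proof of \cite[Corollary~3.4]{BO}. No result of any
of these papers is assumed.

The next section contains the two lemmas on which everything depends. Both apply as they
stand to analytic spaces, so the last section has only to translate the hypotheses.

\section{Preliminaries}

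\emph{From now on $k$ denotes an algebraically closed field of characteristic $0$.}

\begin{lem}\label{l:trace}
Let $f:X'\to X$ be a morphism of $k$\nd schemes or of complex analytic spaces which
satisfies one of the following conditions:
\begin{itemize}
\item[(a)] the $\sO_X$\nd module $f_*\sO_{X'}$ is locally free of finite rank, and its
rank is everywhere positive;
\item[(b)] $f$ is proper and surjective, and $X$ is normal and, if it is a scheme,
locally noetherian.
\end{itemize}
Then there is an $\sO_X$\nd linear map $\tau:f_*\sO_{X'}\to\sO_X$ with $\tau(1)=1$. If
$X$ is connected, $\tau$ can be chosen so that, for some integer $n$,
\begin{equation}\label{e:rank}
\det\bigl(\tau(a_ib_j)\bigr)_{0\le i,j\le n}=0
\end{equation}
for all local sections $a_0,\dots,a_n,b_0,\dots,b_n$ of $f_*\sO_{X'}$.
\end{lem}

\begin{proof}
Put $\sF=f_*\sO_{X'}$. In case (a) let $\sK=\sO_X$. In case (b) let $\sK$ be the sheaf
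of meromorphic functions, whose stalk at $x$ is the fraction field of $\sO_{X,x}$.

The $\sK$\nd module $\sF\otimes_{\sO_X}\sK$ is locally free of finite rank $n\ge1$, with
$n$ locally constant. Only case (b) needs comment. There $\sF$ is coherent because $f$
is proper (by Grauert's theorem \cite[Chapter~10]{GR} in the analytic case). Near any
point there is thus a map $\sO_X^n\to\sF$ whose kernel and cokernel are killed by a
function $d$ invertible in $\sK$. If $n=0$ then $f^*d=0$, which is impossible since $f$
is surjective and $X$ is reduced.

Let $\tau(a)$ be $1/n$ times the trace of multiplication by $a$ on $\sF\otimes\sK$. In
case (b), a germ $a\in\sF_x$ is integral over $\sO_{X,x}$, and hence so are its
eigenvalues and their sum. By normality $\tau(a)\in\sO_{X,x}$. Thus $\tau$ maps $\sF$ to
$\sO_X$ in both cases, and $\tau(1)=1$. Finally \eqref{e:rank} holds because the matrix
factors locally through $\sK^n$.
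\end{proof}

For a vector bundle $\sE$ over $X$ we have $f_*f^*\sE=\sE\otimes f_*\sO_{X'}$. Hence
$\tau$ induces a map
\begin{equation}\label{e:tau}
\tau:H^0(X',f^*\sE)\longrightarrow H^0(X,\sE)
\end{equation}
which is natural in $\sE$. In a local frame of $\sE$, it applies $\tau$ to each
coordinate.

Algebraic groups will be affine over $k$, subgroups closed, and representations
finite-dimensional. We use the following classical facts about a reductive group $G$;
see \cite[\S\S3--4]{PV}, and \cite{Ri} for the last.
\begin{itemize}
\item[(R1)] Rational $G$\nd modules are semisimple. The equivariant projection
$h\mapsto h^\natural$ onto the invariants preserves every submodule, and an invariant
linear form is determined by its values on the invariants. If $G$ acts on an algebra $B$
by $R$\nd algebra automorphisms, then $(B\otimes_RA)^G=B^G\otimes_RA$ for every
$R$\nd algebra $A$.
\item[(R2)] If $B^G$ is local, then any two non-empty closed $G$\nd stable subsets of
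$\Spec B$ meet. Indeed $I+J=B$ for $G$\nd stable ideals gives $I^G+J^G=B^G$, so that $I$
or $J$ contains a unit.
\item[(R3)] (Hilbert) If $V$ is a representation and $B$ is a finite $k[V]$\nd algebra
with a compatible action of $G$, then $B^G$ is finite over $k[V]^G$.
\item[(R4)] (Matsushima) A subgroup $H$ of $G$ is reductive if $G/H$ is affine. In the
other direction, the quotient of any algebraic group by a reductive subgroup is affine.
\end{itemize}

By (R1), the fibre of $V\to\Spec k[V]^G$ above any $k$\nd point is non-empty, so it
contains a closed orbit. The next lemma says that a henselian neighbourhood of the fibre
maps equivariantly to that orbit. We use the henselian property in the form that a
finite algebra over a henselian local ring is a finite product of local rings
\cite[Tag~04GG]{St}.

\begin{lem}\label{l:retract}
Let $V$ be a representation of a reductive group $G$, and put $R=k[V]^G$. Let $A$ be a
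henselian local $k$\nd algebra with residue field $k$, and $R\to A$ a
$k$\nd homomorphism. Let $v\in V(k)$ be a point with closed orbit which lies above the
point $R\to A\to k$ of $\Spec R$. Then the stabiliser $H$ of $v$ is reductive, and there
is a $G$\nd morphism
\[
V_A=V\times_{\Spec R}\Spec A\longrightarrow G/H.
\]
\end{lem}

\begin{proof}
The orbit $\Omega=Gv$ is affine, so $H$ is reductive by (R4). Choose an $H$\nd stable
complement $N$ to $T_v\Omega$ in $V$. The $G$\nd morphism
\[
G\times^HN\longrightarrow V,\qquad [g,w]\longmapsto g(v+w),
\]
maps the zero section $\Omega'=G/H$ isomorphically onto $\Omega$, and its differential
is bijective at $[1,0]$. Its \'etale locus $Y$ is therefore a $G$\nd stable open set
containing $\Omega'$. Let $\overline Y$ be the normalisation of $V$ in $Y$. It is an
affine $G$\nd scheme finite over $V$, and it contains $Y$ as an open subscheme by
Zariski's main theorem \cite[Tag~02LR]{St}. The orbits of $\overline Y$ above $\Omega$
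all have the dimension of $\Omega$, so they are all closed. One of them is $\Omega'$.

Apply the base change $R\to A$, denoted by a subscript $A$. Since $A$ has residue field
$k$, we may regard $\Omega$ and the orbits above it as closed subschemes of $V_A$ and
$\overline Y_A$. By (R1) and (R3), the invariant functions on $\overline Y_A$ form a
finite $A$\nd algebra, hence a finite product of local rings. Thus $\Omega'$ lies in an
open and closed $G$\nd stable subscheme $T$ of $\overline Y_A$ whose ring of invariants
is local.

By (R2), every non-empty closed $G$\nd stable subset of $T$ meets $\Omega'$. Hence
$T\setminus Y_A$ is empty, and $\Omega'$ is the only orbit of $T$ above $\Omega$. So
$T\to V_A$ is finite \'etale, of degree $1$ above $\Omega$. The locus in $V_A$ where the
degree is not $1$ is closed, $G$\nd stable and disjoint from $\Omega$. It is empty by
(R2), because $V_A$ has ring of invariants $A$. The required morphism is
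$V_A\simeq T\to Y\to G/H$.
\end{proof}

\section{Schemes over an algebraically closed field of characteristic 0}\label{s:alg}

Let $P$ be a principal $G$\nd bundle over a $k$\nd scheme $X$, locally trivial for the
\'etale topology. For an affine $G$\nd scheme $Z$ of finite type, write $P(Z)$ for the
associated bundle $P\times^GZ$. Its sections are the morphisms $s:P\to Z$ which are
\emph{equivariant}, meaning that $s(pg)=g^{-1}s(p)$. For such an $s$ and $h\in k[Z]^G$,
the function $s^*h$ descends to $X$. A fixed point of $Z$ gives a section of $P(Z)$. If
$Z$ is a representation, $P(Z)$ is a vector bundle.

If $Q$ is a principal $H$\nd subbundle of $P$, then $Q(Z)=P(Z)$. When $G/H$ is affine,
the principal $H$\nd subbundles of $P$ correspond to the sections of $P(G/H)$. By the
descending chain condition on subgroups, every principal bundle with reductive structure
group contains a minimal one.

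If $X$ satisfies (H), then it is non-empty and connected, and we write
$\overline a\in k$ for the residue class of $a\in H^0(X,\sO_X)$.

\begin{prop}\label{p:fix}
Let $X$ be a $k$\nd scheme satisfying \textup{(H)}, $G$ a reductive group and $P$ a
minimal principal $G$\nd bundle over $X$. Let $Z$ be an affine $G$\nd scheme of finite
type and $s$ a section of $P(Z)$. Then $G$ fixes a point $v\in Z(k)$ such that
\[
h(v)=\overline{s^*h}\qquad\text{for every }h\in k[Z]^G.
\]
\end{prop}

\begin{proof}
Embed $Z$ as a closed $G$\nd subscheme of a representation $V$. Then $s^*$ maps
$R=k[V]^G$ to $A=H^0(X,\sO_X)$, and $s$ lifts to an equivariant morphism $P\to V_A$.
Take $v$ and $H$ as in Lemma~\ref{l:retract}. The composite
\begin{equation}\label{e:comp}
P\longrightarrow V_A\longrightarrow G/H
\end{equation}
reduces $P$ to the reductive subgroup $H$. By minimality $H=G$, so $v$ is fixed.
Therefore $h(v)=h^\natural(v)=\overline{s^*h^\natural}$ for every $h\in k[V]$. If $h$
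lies in the ideal of $Z$ then so does $h^\natural$, and $h(v)=0$. Thus $v\in Z(k)$, and
the formula passes to $k[Z]$.
\end{proof}

The next theorem does not need (H), and of Lemma~\ref{l:trace} it uses only that
$\tau(1)=1$. Recall Mostow's theorem \cite{Mo}: an algebraic group with unipotent
radical $U$ is a semidirect product $U\rtimes L$ with $L$ reductive, and each of its
reductive subgroups is conjugate to a subgroup of $L$.

\begin{thm}\label{t:redsub}
Let $f:X'\to X$ be a morphism of $k$\nd schemes satisfying \textup{(a)} or \textup{(b)}
of Lemma~\ref{l:trace}, and let $G$ be an algebraic group. A principal $G$\nd bundle $P$
over $X$ reduces to some reductive subgroup of $G$ if and only if the same is true of
$f^*P$.
\end{thm}

\begin{proof}
Reductions of $P$ pull back. Suppose conversely that $f^*P$ reduces to a reductive
subgroup, and hence to $L$, where $G=U\rtimes L$. Let
$U=U_0\supset\dots\supset U_m=1$ be the derived series of $U$, and put $K_i=U_iL$. The
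exponential map identifies $G/K_i=U/U_i$, as an $L$\nd scheme, with the representation
$\operatorname{Lie}(U/U_i)$. By (R1), the projection $G/K_{i+1}\to G/K_i$ thus has an
$L$\nd equivariant right inverse. Since $f^*P$ reduces to $L$, every section of
$(f^*P)(G/K_i)$ lifts to $(f^*P)(G/K_{i+1})$. In other words, every principal
$K_i$\nd subbundle of $f^*P$ reduces to $K_{i+1}$.

We show by induction that $P$ reduces to each $K_i$, from $K_0=G$ to $K_m=L$. Let $Q$ be
a principal $K_i$\nd subbundle of $P$. By the above, $(f^*Q)(K_i/K_{i+1})$ has a section
$s$. Now $K_i$ acts by affine transformations on the vector space
$K_i/K_{i+1}=U_i/U_{i+1}$. This space is therefore the hyperplane $\lambda=1$ in a
representation $W$ of $K_i$, where $\lambda$ is an invariant linear form. By naturality
of \eqref{e:tau}, the section $\tau(s)$ of $Q(W)$ satisfies
\[
\lambda(\tau(s))=\tau(\lambda(s))=\tau(1)=1.
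\]
It is thus a section of $Q(K_i/K_{i+1})$, and $Q$ reduces to $K_{i+1}$.
\end{proof}

We come to the main step. It places no condition on $H^0(X',\sO_{X'})$.

\begin{prop}\label{p:orbit}
Let $X$, $G$, $P$ and $Z$ be as in Proposition~\ref{p:fix}. Let $f:X'\to X$ satisfy
\textup{(a)} or \textup{(b)} of Lemma~\ref{l:trace}, and let $n$ be as in
\eqref{e:rank}. If $(f^*P)(Z)$ has a section, then $Z$ contains a $G$\nd orbit with at
most $n$ points.
\end{prop}

\begin{proof}
Let $s$ be a section of $(f^*P)(Z)$. Define an invariant linear form on $k[Z]$ by
\[
\varphi(h)=\overline{\tau(s^*h^\natural)}.
\]
We claim that the bilinear form $(a,b)\mapsto\varphi(ab)$ on $k[Z]$ has rank at most
$n$. Granting this, its kernel is a $G$\nd stable ideal of codimension at most $n$,
which is proper because $\varphi(1)=1$. The zero set of this ideal is a non-empty
$G$\nd stable set of at most $n$ points, as required.

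It suffices to prove the claim on each finite-dimensional submodule $W$ of $k[Z]$, since
any finite subset of $k[Z]$ lies in one. Composing $s$ with the evaluation map
$Z\to W^\vee$ gives a section $u$ of $f^*(P(W^\vee))$. Put
\[
\beta=\tau(u\otimes u)\in H^0\bigl(X,P(W^\vee\otimes W^\vee)\bigr).
\]
If $u$ has coordinates $u_i$ in a local frame of $P(W^\vee)$, then $\beta$ has matrix
$(\tau(u_iu_j))$, whose minors of size $n+1$ vanish by \eqref{e:rank}. So $\beta$ is a
section of $P(D)$, where $D\subset W^\vee\otimes W^\vee$ is the closed $G$\nd subscheme
defined by the minors of size $n+1$.

Proposition~\ref{p:fix}, applied to $D$ and $\beta$, gives an invariant bilinear form
$\beta_0$ on $W$ of rank at most $n$. An invariant tensor $t=\sum a_i\otimes b_i$ in
$W\otimes W$ defines an invariant function on $D$, so that
\[
\beta_0(t)=\overline{\beta^*t}
=\overline{\tau\bigl(s^*\textstyle\sum a_ib_i\bigr)}
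=\varphi\bigl(\textstyle\sum a_ib_i\bigr),
\]
the middle equality being the naturality of \eqref{e:tau}. The invariant linear forms
$\beta_0$ and $a\otimes b\mapsto\varphi(ab)$ on $W\otimes W$ thus agree on the
invariants. By (R1) they are equal, and the claim follows.
\end{proof}

Taking $Z=G/H$ shows that, for $P$ minimal, any reductive subgroup $H$ to which $f^*P$
reduces satisfies
\begin{equation}\label{e:index}
[G:H]\le n.
\end{equation}

\begin{thm}\label{t:almin}
Let $f:X'\to X$ be a morphism of $k$\nd schemes satisfying \textup{(a)} or \textup{(b)}
of Lemma~\ref{l:trace}, where $X$ satisfies \textup{(H)}. Let $G$ be a reductive group.
A principal $G$\nd bundle $P$ over $X$ is almost minimal exactly when $f^*P$ is almost
minimal.
\end{thm}

\begin{proof}
If $f^*P$ is almost minimal then so is $P$, because reductions pull back. Suppose that
$P$ is almost minimal, and choose a minimal principal $G_0$\nd subbundle $P_0$ of $P$.
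Then $G_0\supset G^0$. If $f^*P$ reduces to a reductive subgroup $H$, then
$(f^*P_0)(G/H)$ has a section, so $G_0$ has a finite orbit in $G/H$ by
Proposition~\ref{p:orbit}. The connected group $G^0$ fixes each point $gH$ of this
orbit. Hence $G^0=g^{-1}G^0g\subset H$.
\end{proof}

Let $H_1$ and $H_2$ be subgroups of an algebraic group $G$, and let $H_1\times H_2$ act
on $G$ by
\begin{equation}\label{e:two}
(h_1,h_2)\cdot t=h_1th_2^{-1}.
\end{equation}
For $i=1,2$, let $Q_i$ be a principal $H_i$\nd bundle over $X$. The isomorphisms
$\alpha$ from the extension of $Q_2$ to $G$ onto that of $Q_1$ then correspond to the
sections $\delta$ of $(Q_1\times_XQ_2)(G)$, by the rule
$\alpha(q_2)=q_1\delta(q_1,q_2)$. As in \cite{BO}, subbundles with the same structure
group are called isomorphic when they are so as principal bundles under that group.

\begin{thm}\label{t:pull}
Let $f:X'\to X$ be a morphism of $k$\nd schemes satisfying \textup{(a)} or \textup{(b)}
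of Lemma~\ref{l:trace}. Assume that $X$ and $X'$ satisfy \textup{(H)}, and that every
connected finite \'etale cover of $X$ has connected pullback to $X'$. Let $G$ be an
algebraic group, $G_1$ a reductive subgroup, and $P$ a principal $G$\nd bundle over $X$.
Then $Q\mapsto f^*Q$ is a bijection between the isomorphism classes of principal
$G_1$\nd subbundles of $P$ and those of $f^*P$.
\end{thm}

\begin{proof}
We first show that $f^*$ preserves minimality. Let $S$ be a minimal principal
$K$\nd bundle over $X$, and suppose that $f^*S$ reduces to a reductive subgroup $H$. By
\eqref{e:index}, $S(K/H)$ is a finite \'etale cover of $X$. Its pullback has a section,
and since $X'$ is connected this section lies in $f^*C$ for one connected component $C$
of $S(K/H)$. The image of the section is open and closed in the connected scheme $f^*C$,
so $C$ has degree $1$. Thus $S$ reduces to $H$, and $H=K$.

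For injectivity, let $Q_1$ and $Q_2$ be any principal $G_1$\nd bundles over $X$ with
isomorphic pullbacks. Choose a minimal principal $K$\nd subbundle $S$ of
$Q_1\times_XQ_2$, and let $K\subset G_1\times G_1$ act on $G_1$ by \eqref{e:two}. Then
$f^*S$ is minimal and $(f^*S)(G_1)$ has a section. By Proposition~\ref{p:fix} over $X'$,
the group $K$ fixes a point of $G_1$. Hence $S(G_1)$ has a section, and $Q_1\simeq Q_2$.

For surjectivity, let $Q'$ be a principal $G_1$\nd subbundle of $f^*P$. By
Theorem~\ref{t:redsub}, $P$ has a minimal principal $G_0$\nd subbundle $P_0$ for some
reductive $G_0\subset G$. Choose a minimal principal $K$\nd subbundle $S'$ of
$f^*P_0\times_{X'}Q'$, and let $K\subset G_0\times G_1$ act on $G$ by \eqref{e:two}.
Both $f^*P_0$ and $Q'$ extend to $f^*P$, so $S'(G)$ has a section. By
Proposition~\ref{p:fix} over $X'$, the group $K$ fixes some $t\in G(k)$. This means that
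\[
g_1=t^{-1}g_0t\qquad\text{for all }(g_0,g_1)\in K.
\]
The first projection therefore embeds $K$ in $G_0$ and makes $S'$ a reduction of
$f^*P_0$. Since $f^*P_0$ is minimal, $K\to G_0$ and $S'\to f^*P_0$ are isomorphisms. It
follows that $\theta(g)=t^{-1}gt$ maps $G_0$ into $G_1$, and the second projection shows
that $Q'$ is the extension of $f^*P_0$ along $\theta$. On the other hand, the map
$p\mapsto pt$ shows that the principal $G_1$\nd subbundle $Q=P_0tG_1$ of $P$ is the
extension of $P_0$ along $\theta$. Hence $f^*Q\simeq Q'$.
\end{proof}

We also recover \cite[Corollary~3.12]{BO}.

\begin{cor}\label{c:pull}
Let $f$ be as in Theorem~\ref{t:pull}. Two principal bundles over $X$ under the same
reductive group, or two vector bundles over $X$, are isomorphic whenever their pullbacks
are. An indecomposable vector bundle over $X$ has indecomposable pullback.
\end{cor}

\begin{proof}
The first assertion was shown in proving injectivity, vector bundles being the case of
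$\mathrm{GL}_r$. The second follows from surjectivity for the subgroup
$\mathrm{GL}_r\times\mathrm{GL}_s$ of $\mathrm{GL}_{r+s}$.
\end{proof}

\section{Complex analytic spaces}

Now let $k=\C$. Following \cite{BO}, call a complex Lie group \emph{algebraic} if it has
the form $G_\an$ for an algebraic group $G$, and \emph{reductive} if $G$ can be chosen
reductive. Holomorphic representations of a reductive group are algebraic. The reductive
closed complex Lie subgroups of $G_\an$ are therefore exactly the groups $H_\an$ with
$H$ a reductive subgroup of $G$. Minimal and almost minimal holomorphic principal
bundles, and condition (H), are defined as for schemes.

Analytic spaces need not be reduced. We say that $X$ \emph{satisfies} (C) if every
holomorphic function on $X$ becomes constant on $X_{\mathrm{red}}$. The following fact
is known (see \cite[\S4]{BO}).

\begin{lem}\label{l:hens}
A non-empty complex analytic space which satisfies \textup{(C)} satisfies \textup{(H)}.
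\end{lem}

\begin{proof}
Each element of $A=H^0(X,\sO_X)$ is a constant plus a section of the nilradical $\sN$,
and it is a unit if the constant is non-zero. So $A$ is local with residue field $\C$.
Let $F\in A[t]$ be monic, and let $c\in\C$ be a simple root of its reduction. In each
stalk $F(c)$ is nilpotent and $F'(c)$ is a unit, so $F$ has exactly one root in
$c+\sN_x$. By uniqueness these germs glue to a root in $A$ which lifts $c$.
\end{proof}

\begin{thm}\label{t:an}
Let $f:X'\to X$ be a morphism of complex analytic spaces satisfying \textup{(a)} or
\textup{(b)} of Lemma~\ref{l:trace}. Let $P$ be a holomorphic principal bundle over $X$
under an algebraic complex Lie group $J$.
\begin{enumerate}
\item $P$ reduces to some reductive closed complex Lie subgroup of $J$ if and only if
the same is true of $f^*P$.
\item If $J$ is reductive and $X$ satisfies \textup{(C)}, then $P$ is almost minimal
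exactly when $f^*P$ is almost minimal.
\item Assume that $X'$ satisfies \textup{(C)}, and that every connected finite \'etale
cover of $X$ has connected pullback to $X'$. Then for each reductive closed complex Lie
subgroup $J_1$ of $J$, the map $Q\mapsto f^*Q$ is a bijection between the isomorphism
classes of principal $J_1$\nd subbundles of $P$ and those of $f^*P$. The conclusions of
Corollary~\ref{c:pull} also hold.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $X$ is non-empty. Since $\tau(1)=1$, the sheaf $f_*\sO_{X'}$ is
nowhere zero, so $f(X')$ is dense in $X$. In (3), therefore, $X'$ is non-empty and $X$
also satisfies (C). By Lemma~\ref{l:hens}, condition (H) holds for $X$ in (2), and for
both $X$ and $X'$ in (3).

Write $J=G_\an$, with $G$ reductive in (2). For an affine $G$\nd scheme $Z$ of finite
type, put $P(Z)=P\times^JZ_\an$. The descriptions of sections, subbundles and
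isomorphisms in Section~\ref{s:alg} remain valid by local triviality. All the groups and
all the schemes $Z$ in the proofs of that section stay algebraic. Lemma~\ref{l:trace}
was proved for analytic spaces, and Lemma~\ref{l:retract} involves $X$ only through the
abstract ring $A=H^0(X,\sO_X)$.

The one step which needs interpretation is \eqref{e:comp}, because $V_A$ need not be of
finite type over $\C$. We read it as the composite of algebra homomorphisms
\[
\C[G/H]\longrightarrow\C[V]\otimes_RA\longrightarrow H^0(P,\sO_P).
\]
The first is given by Lemma~\ref{l:retract}, and the second by $s^*$ and by pullback of
functions from $X$. Both respect the action of $G$. For an affine scheme $Z$ of finite
type over $\C$, an algebra homomorphism $\C[Z]\to H^0(P,\sO_P)$ is the same as a
holomorphic map $P\to Z_\an$. We thus get an equivariant holomorphic map
$P\to(G/H)_\an$, which is what the proof of Proposition~\ref{p:fix} requires.

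The proofs of Section~\ref{s:alg} now apply word for word. Those of
Theorems~\ref{t:redsub} and \ref{t:almin} give (1) and (2), and those of
Theorem~\ref{t:pull} and Corollary~\ref{c:pull} give (3).
\end{proof}

\end{document}
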